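# A short proof that smooth and synthetic timelike sectional curvature bounds agree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beran, Kunzinger, Ohanyan and Rott proved that, on a strongly causal spacetime, a bound on the sectional curvature of timelike planes is equivalent to each of six synthetic comparison conditions. We derive the whole theorem from one scalar identity, $(\varphi^2y')'=\varphi^2Q$, and a Wronskian. The proof covers both directions, upper and lower bounds, every $K\in\mathbb R$ and all six conditions. It quotes no comparison theorem.

## 1. The theorem

Let $(M,\langle\cdot,\cdot\rangle)$ be a smooth strongly causal spacetime of dimension at least $2$ and signature $(-,+,\dots,+)$, with time separation $\tau$. Our curvature conventions are $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and
$$\sec(v\wedge w)=\frac{\langle R(v,w)w,v\rangle}{\langle v,v\rangle\langle w,w\rangle-\langle v,w\rangle^2}.$$
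Fix $K\in\mathbb R$ and $\varepsilon\in\{1,-1\}$. To treat both bounds together, write $a\preceq b$ for $\varepsilon a\le\varepsilon b$. Put
$$\Phi(e)=\sum_{k\ge1}\frac{K^{k-1}e^k}{(2k)!},\qquad \operatorname{md}t=\Phi(t^2),\qquad \operatorname{sn}=\operatorname{md}'.$$
Then $\operatorname{md}''-K\operatorname{md}=1$ and $\operatorname{sn}''=K\operatorname{sn}$. Let $D_K=\pi/\sqrt{-K}$ if $K<0$, and $D_K=\infty$ otherwise. Bars denote objects in $\mathbb L^2(K)$, the simply connected two-dimensional Lorentzian space form of curvature $K$.

We use the following terms in a convex open set.

- A geodesic triangle is *timelike* if its vertices satisfy $p_1\ll p_2\ll p_3$. It is *causal* if one of these two relations is allowed to be $\le$. Its *comparison triangle* is the causal triangle in $\mathbb L^2(K)$ with the same side lengths. Points on timelike sides correspond by arclength.
- A *hinge* is a pair of unit speed timelike geodesics $\alpha,\beta$, defined on $[0,a]$ and $[0,b]$, with $\alpha(0)=\beta(0)=x$. Each may be future or past directed. Its *signed angle* is $A(\langle\alpha'(0),\beta'(0)\rangle)$, where $A(c)=\operatorname{sgn}(c)\operatorname{arcosh}|c|$. Note that $A$ is strictly increasing on $\{|c|\ge1\}$.
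- A *comparison hinge* is a hinge in $\mathbb L^2(K)$ with the same lengths, time orientations and angle.
- If $s,t>0$ and $\alpha(s)\le\beta(t)$, then $\theta(s,t)$ denotes the signed angle at $\bar x$ in the comparison triangle for $x,\alpha(s),\beta(t)$.

The six conditions of [BKOR, Def. 2.8] on a convex open set $U$ are as follows.

1. **Timelike triangles.** $\tau(z,z')\preceq\bar\tau(\bar z,\bar z')$ for all $z,z'$ on the sides of any timelike triangle in $U$.
2. **Monotonicity.** For every hinge in $U$, $\varepsilon\theta$ is nondecreasing in $s$ and $t$.
3. **Angles.** $A(\langle\alpha'(0),\beta'(0)\rangle)\preceq\theta(a,b)$ for every hinge in $U$ with $\alpha(a)\le\beta(b)$.
4. **Hinges.** $\tau(\alpha(a),\beta(b))\succeq\bar\tau(\bar\alpha(a),\bar\beta(b))$ for every hinge in $U$ and its comparison hinge.
5. **Causal triangles.** The inequality of condition 1 holds for points on the timelike sides of any causal triangle in $U$.
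6. **Convexity.** Let $p\in U$ and let $\gamma$ be a unit speed timelike geodesic in $U$. Consider $\operatorname{md}\max\{\tau(p,\gamma(t)),\tau(\gamma(t),p)\}$, defined where $p$ and $\gamma(t)$ are causally related. This function has an extension $f$ to all $t$ with $f''-Kf\succeq1$ in the sense of distributions.

**Theorem** ([BKOR, Thms. 3.1 and 3.2]). *For each $j\in\{1,\dots,6\}$ the following are equivalent:*

- **(S)** *$\sec\Pi\preceq K$ for every timelike plane $\Pi$;*
- **(C$_j$)** *$M$ is covered by convex open sets $U$ with $\sup_{U\times U}\tau<D_K$ that satisfy condition $j$.*

In the usual terminology, (C$_j$) is a synthetic lower bound if $\varepsilon=1$ and a synthetic upper bound if $\varepsilon=-1$.

### Previous work

Harris [H] proved hinge comparison under $\sec\le K$ on timelike planes. Alexander and Bishop [AB] characterised curvature bounds that also constrain spacelike planes. The synthetic timelike bounds go back to Kunzinger and Sämann [KS].

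The only proof of the full theorem that I know is the one in [BKOR], on which recent work such as [G+] still relies. It has three separate parts.

- The implication (S)⇒(C$_6$) adapts the indefinite Riccati comparison theory of [AB, §§4–5] to inequalities that hold only on timelike vectors. That theory rests on a perturbation and first-contact argument. The adaptation needs the contact vector to be timelike, a delicate point because the set of timelike directions is not compact.
- The implication (C$_4$)⇒(S) degenerates a family of hinges to a Jacobi field and expands its squared norm to fourth order.
- The equivalence theorem for Lorentzian pre-length spaces [BKR, Thm. 5.1] links these two implications and supplies the other four conditions.

### What is new

The proof is new, and it uses none of these three parts. The main observation is that the defect $f''-Kf-1$ in condition 6 is a positive multiple of the derivative of $y=-\langle X,X\rangle$, for a suitable vector field $X$. The curvature hypothesis controls $y$ wherever $y>0$. Comparison of operators on the timelike cone thus reduces to a sign argument for one real function (Lemmas 1 and 2).

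A single function of two variables then expresses conditions 1–5 (Lemmas 3 and 4). For the converse, the same formulas produce one hinge that violates all six conditions.

Several ideas are borrowed. The function $F$ below and its Riccati equation come from [AB]; we rederive the equation. Absorbing the quadratic term into a linear ODE is the device of Eschenburg and Heintze [EH]. A continuity argument like that in Lemma 2 keeps Jacobi fields timelike in [BEOR, §3]. The Wronskian in Lemma 3 is the classical one from Sturm comparison.

## 2. Small neighbourhoods

We use these textbook facts [O, Chs. 5 and 14]. Every point has arbitrarily small convex neighbourhoods. On a convex set, $\exp_p^{-1}q$ is smooth in $(p,q)$, so
$$E(p,q)=-\langle\exp_p^{-1}q,\exp_p^{-1}q\rangle$$
is smooth and symmetric. If $\sigma$ is a geodesic with $\sigma(0)=p$, the Gauss lemma gives $\operatorname{grad}E(p,\cdot)=-2r\sigma'(r)$ at $\sigma(r)$. A future causal curve joins $p$ to $q\ne p$ within the set if and only if $\exp_p^{-1}q$ is future causal. The longest such curve then has length $\sqrt{E(p,q)}$.

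Call a convex open set $U$ *small* if, for all $p,q\in U$:

- $|KE(p,q)|<1$;
- $p\le q$ in $M$ if and only if $\exp_p^{-1}q$ is future causal or zero, and in that case $\tau(p,q)=\sqrt{E(p,q)}$.

By strong causality, causal curves with endpoints close to a given point stay in a fixed convex neighbourhood of it. Hence all sufficiently small convex neighbourhoods of a point are small. On a small set $\sup\tau<D_K$, and we define the smooth symmetric function
$$F=\Phi\circ E .$$
It has the sign of $E$, and $F(p,q)=\operatorname{md}\tau(p,q)$ when $p\le q$. For the positive lengths that occur, $\operatorname{sn}>0$ and $\operatorname{md}$ is strictly increasing.

The model $\mathbb L^2(K)$ is also strongly causal, and its isometries act transitively on future unit timelike vectors. Fix a small set $\bar U$ in it and such a vector $\bar e$ at a point of $\bar U$.

We always shrink $U$ so that *all its comparison triangles and hinges can be placed in $\bar U$*. For a triangle, start the longest side in the direction $\bar e$ and use strong causality. For a hinge, let $\xi=\pm a\alpha'(0)$ and $\eta=\pm b\beta'(0)$ be future directed. Place the comparison hinge so that $\bar\xi+\bar\eta=\ell\bar e$, where $\ell^2=-\langle\xi+\eta,\xi+\eta\rangle$. Then $\bar\xi$ and $\bar\eta$ lie in the Minkowski diamond between $0$ and $\ell\bar e$, and $\ell\to0$ uniformly as $U$ shrinks.

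## 3. The identity

Put
$$Q(v,w)=\langle R(v,w)w,v\rangle-K\big(\langle v,v\rangle\langle w,w\rangle-\langle v,w\rangle^2\big).$$
This depends only on $v\wedge w$. The timelike planes are those containing a timelike vector, and their Gram determinants are negative. Hence
$$\text{(S)}\iff Q(v,w)\succeq0\ \text{ for all timelike }v\text{ and all }w.\tag{1}$$

Let $U$ be small and fix $p\in U$. On $U$ define
$$N=-\operatorname{grad}F(p,\cdot),\qquad \lambda=1+KF(p,\cdot),\qquad BV=\nabla_VN-\lambda V.$$
The operator $B$ is self-adjoint, and $V\lambda=-K\langle N,V\rangle$.

Given $q\in U$, let $\sigma:[0,1]\to U$ be the geodesic from $p$ to $q$. It may have any causal character, or be constant. Put $e=E(p,q)$, so that $E(p,\sigma(r))=r^2e$. The Gauss lemma and the series for $\Phi$ give, along $\sigma$,
$$N=\varphi\,\sigma',\qquad\lambda=\varphi',\qquad\text{where}\quad\varphi(r)=2r\Phi'(r^2e)=\sum_{k\ge0}\frac{(Ke)^kr^{2k+1}}{(2k+1)!}.\tag{2}$$
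Since $|Ke|<1$, the function $\varphi(r)/r$ is smooth and positive on $[0,1]$.

By (2), $\nabla_{\sigma'}N=\lambda\sigma'$ along every such $\sigma$. Therefore $\nabla_NN=\lambda N$ on $U$, and $B=0$ at $p$. In particular, $B_{\sigma(r)}/\varphi(r)$ is smooth in $(r,p,q)$, including at $r=0$.

For a unit timelike $v\in T_qM$, define a vector field $X$ along $\sigma$ and a function $y$ by
$$X'=\frac{BX}{2\varphi},\qquad X(1)=v,\qquad y=-\langle X,X\rangle.$$
The ODE is linear, so $X$ exists on $[0,1]$ and depends continuously on $(p,q,v)$. If $q=p$, then $X\equiv v$.

**Lemma 1.** *We have*
$$(\varphi^2y')'=\varphi^2\,Q(X,\sigma').\tag{3}$$
*If $\gamma$ is a geodesic with $\gamma'(t_0)=v$, and $f(t)=F(p,\gamma(t))$, then*
$$(f''-Kf-1)(t_0)=\varphi(1)\,y'(1)=\frac1{\varphi(1)}\int_0^1\varphi^2\,Q(X,\sigma')\,dr.\tag{4}$$

*Proof.* Write $S=\nabla N=B+\lambda$. From $\nabla_NN=\lambda N$ and $[V,N]=SV-\nabla_NV$ we get
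$$\begin{aligned}R(V,N)N&=\nabla_V(\lambda N)-(\nabla_NS)V-S^2V\\&=K\big(\langle N,N\rangle V-\langle N,V\rangle N\big)-(\nabla_NB+\lambda B+B^2)V.\end{aligned}$$
Along $\sigma$, (2) gives $\nabla_NB+\lambda B=(\varphi B)'$. Hence
$$\big\langle\big((\varphi B)'+B^2\big)V,V\big\rangle=-\varphi^2Q(V,\sigma').$$
The definition of $X$ gives $\varphi^2y'=-\langle\varphi BX,X\rangle$. Differentiating once more,
$$(\varphi^2y')'=-\langle(\varphi B)'X,X\rangle-\langle BX,BX\rangle=\varphi^2Q(X,\sigma').$$
This is (3). Finally,
$$f''(t_0)=-\langle\nabla_vN,v\rangle=\lambda(q)-\langle Bv,v\rangle=1+Kf(t_0)+\varphi(1)y'(1).$$
Integrating (3), with $\varphi(0)=0$, completes the proof of (4). ∎

**Lemma 2.** *Assume* (S). *For every $p\in U$ and every unit speed timelike geodesic $\gamma$ in $U$, the function $f=F(p,\gamma(\cdot))$ satisfies $f''-Kf\succeq1$.*

*Proof.* By (4) we must show $y'(1)\succeq0$. We know that $y(1)=1$. By (1) and (3), $(\varphi^2y')'\succeq0$ wherever $y>0$.

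Let $\varepsilon=1$. Take the least $r_0\in[0,1)$ such that $y>0$ on $(r_0,1]$. Either $r_0=0$, so that $\varphi(r_0)=0$, or $y(r_0)=0$, so that $y'(r_0)\ge0$. In both cases $\varphi^2y'\ge0$ at $r_0$. Since $\varphi^2y'$ is nondecreasing on $[r_0,1]$, we get $y'(1)\ge0$.

Let $\varepsilon=-1$, and put $m(q,v)=\min_{[0,1]}y$. If $m>0$, then $\varphi^2y'$ is nonincreasing and vanishes at $0$, so $y'\le0$ and $m=y(1)=1$. Thus the continuous function $m$ takes values in $(-\infty,0]\cup\{1\}$. It equals $1$ when $q=p$, and parallel transport along $\sigma$ joins any pair $(q,v)$ to one with $q=p$. Hence $m\equiv1$, and so $y'(1)\le0$. ∎

## 4. Hinges

This section makes no curvature assumption. For a hinge $(\alpha,\beta)$ in $U$ put $c_0=\langle\alpha'(0),\beta'(0)\rangle$. Define $c$ on the whole rectangle $(0,a]\times(0,b]$ by
$$F(\alpha(s),\beta(t))=\operatorname{md}s+\operatorname{md}t+K\operatorname{md}s\,\operatorname{md}t+c(s,t)\operatorname{sn}s\,\operatorname{sn}t.\tag{5}$$

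**Lemma 3.** *Fix $s$ and let $f(t)=F(\alpha(s),\beta(t))$. Then*
$$\lim_{t\to0}c(s,t)=c_0,\qquad \partial_tc(s,t)=\frac1{\operatorname{sn}s\,\operatorname{sn}^2t}\int_0^t(f''-Kf-1)\operatorname{sn}.\tag{6}$$
*The same holds with the two legs exchanged.*

*Proof.* Let $h(t)=f(t)-\operatorname{md}s-(1+K\operatorname{md}s)\operatorname{md}t$, so that $c=h/(\operatorname{sn}s\operatorname{sn}t)$. Then $h(0)=0$ and $h''-Kh=f''-Kf-1$.

For $p=\alpha(s)$, formula (2) gives $N=-\operatorname{sn}(s)\,\alpha'(0)$ at the vertex. Hence $h'(0)=-\langle N,\beta'(0)\rangle=c_0\operatorname{sn}s$, which gives the limit. The derivative formula follows by integrating $(h'\operatorname{sn}-h\operatorname{sn}')'=(h''-Kh)\operatorname{sn}$. The legs may be exchanged because $F$ is symmetric. ∎

**Lemma 4.** *Let $(\bar\alpha,\bar\beta)$ be a hinge in $\bar U$ with the same lengths and time orientations as $(\alpha,\beta)$. Put $\bar c=\langle\bar\alpha'(0),\bar\beta'(0)\rangle$.*

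(a) *If $c(s,t)\le\bar c$, then $\tau(\alpha(s),\beta(t))\le\bar\tau(\bar\alpha(s),\bar\beta(t))$, and likewise for $\ge$. If $\alpha$ is past directed and $\beta$ is future directed, strict inequalities are preserved.*

(b) *If $\alpha,\beta$ are two sides of a causal triangle and $\bar\alpha,\bar\beta$ are the corresponding sides of its comparison triangle, then $\bar c=c(a,b)$. Consequently $\theta=A\circ c$ wherever $\theta$ is defined.*

*Proof.* In the model $Q=0$. By (4) and (6), the function $c$ of the model hinge is therefore the constant $\bar c$; this is the law of cosines. Subtracting the two instances of (5) gives
$$F(\alpha(s),\beta(t))-\bar F(\bar\alpha(s),\bar\beta(t))=(c(s,t)-\bar c)\operatorname{sn}s\,\operatorname{sn}t.\tag{7}$$
In (b) the left side vanishes at $(a,b)$, so $\bar c=c(a,b)$. Applying this to subhinges gives $\theta=A\circ c$.

For (a), assign to $\alpha(s)$ the time $s$ if $\alpha$ is future directed and $-s$ otherwise, and do the same for $\beta(t)$. If the two points are chronologically related, the earlier one has the smaller time. For equal orientations this follows from the reverse triangle inequality, and for opposite orientations from the absence of closed timelike curves.

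So if the time of $\alpha(s)$ is smaller than that of $\beta(t)$, then
$$\operatorname{md}\tau(\alpha(s),\beta(t))=\max\{F(\alpha(s),\beta(t)),0\}.$$
Otherwise $\tau(\alpha(s),\beta(t))=0$. The same case occurs in the model, so (7) gives the weak inequalities. If $\alpha$ is past directed and $\beta$ is future directed, we are in the first case and both $F$ and $\bar F$ are positive. This gives the strict inequalities. ∎

## 5. Proof of the theorem

**(S) implies all six conditions.** Let $U$ be as in Section 2. Lemma 2 gives condition 6, with the extension $f=F(p,\gamma(\cdot))$. By Lemmas 2 and 3, for every hinge $\varepsilon c$ is nondecreasing in both variables, and
$$c_0\preceq c(s,t)\preceq c(a,b).$$
Since $\theta=A\circ c$, conditions 2 and 3 follow. The left inequality and Lemma 4(a), with $\bar c=c_0$, give condition 4.

In conditions 1 and 5, two points on a common timelike side give equality. Any other two points are $\alpha(s)$ and $\beta(t)$, with $s,t>0$, on the hinge formed by their sides. By Lemma 4(b), $\bar c=c(a,b)$. The right inequality and Lemma 4(a) give the claim.

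**If (S) fails, all six conditions fail.** Suppose (S) fails for a plane in $T_xM$. Choose a basis $u,w$ of this plane consisting of future unit timelike vectors, so that $\varepsilon Q(w,u)<0$. Every convex neighbourhood of $x$ contains a neighbourhood $U$ as in Section 2. It therefore suffices to violate the conditions in such a $U$.

For small $\delta>0$ consider the hinge
$$\alpha(s)=\exp_x(-su),\qquad\beta(t)=\exp_x(tw),\qquad 0\le s,t\le\delta.$$
Let $p=\alpha(\delta)$ and $f(t)=F(p,\beta(t))$. Apply (4) at $t_0=\rho\delta$, where $\rho\in[0,1]$. In coordinates, $\exp_p^{-1}q=q-p+O(|q-p|^2)$. So as $\delta\to0$, uniformly in $r,\rho\in[0,1]$,
$$\sigma'(r)/\delta\to u+\rho w,\qquad X(r)\to w,\qquad\varphi(r)\to r.$$
Hence, uniformly in $\rho$,
$$\delta^{-2}(f''-Kf-1)(\rho\delta)\longrightarrow\int_0^1r^2\,Q(w,u+\rho w)\,dr=\tfrac13Q(w,u).$$

Fix $\delta$ so small that $\varepsilon(f''-Kf-1)<0$ on $[0,\delta]$. Since $p\ll\beta(t)$ for all $t\in[0,\delta]$, the function in condition 6 is $f$ itself, and that condition fails. Moreover, (6) gives
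$$\varepsilon c(\delta,\delta)<\varepsilon c(\delta,\delta/2)<\varepsilon c_0 .$$
Since $\theta=A\circ c$, conditions 2 and 3 fail. The strict form of Lemma 4(a), with $\bar c=c_0$, shows that condition 4 fails. With $\bar c=c(\delta,\delta)$, it shows that conditions 1 and 5 fail for the points $p$ and $\beta(\delta/2)$ on the timelike triangle $p\ll x\ll\beta(\delta)$. ∎

## References

- **[AB]** S. B. Alexander, R. L. Bishop, *Lorentz and semi-Riemannian spaces with Alexandrov curvature bounds*, Comm. Anal. Geom. 16 (2008), 251–282.
- **[BEOR]** T. Beran, D. Erös, S. Ohta, F. Rott, *Concavity of spacetimes*, arXiv:2509.26196.
- **[BKOR]** T. Beran, M. Kunzinger, A. Ohanyan, F. Rott, *The equivalence of smooth and synthetic notions of timelike sectional curvature bounds*, arXiv:2403.18077.
- **[BKR]** T. Beran, M. Kunzinger, F. Rott, *On curvature bounds in Lorentzian length spaces*, J. London Math. Soc. (2024), doi:10.1112/jlms.12971.
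- **[EH]** J.-H. Eschenburg, E. Heintze, *Comparison theory for Riccati equations*, Manuscripta Math. 68 (1990), 209–214.
- **[G+]** N. Gigli, M. Graf, R. J. McCann, A. Ohanyan, E. Woolgar, M. Zanardini, *Almost-splitting of spacetimes under timelike sectional curvature bounds*, arXiv:2610.10051.
- **[H]** S. G. Harris, *A triangle comparison theorem for Lorentz manifolds*, Indiana Univ. Math. J. 31 (1982), 289–308.
- **[KS]** M. Kunzinger, C. Sämann, *Lorentzian length spaces*, Ann. Global Anal. Geom. 54 (2018), 399–447.
- **[O]** B. O'Neill, *Semi-Riemannian Geometry with Applications to Relativity*, Academic Press, 1983.
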